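\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\credit}{\mathsf{cr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\case}[1]{\par\smallskip\noindent\textbf{\boldmath #1}\ }

\title{A Short Proof of the $4/3$ Approximation\\ for $2$-Vertex-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 2-Vertex-Connected Spanning Subgraph problem (2VCSS) asks for the fewest
edges of a given graph that span all its nodes and stay connected when any one
node is deleted. Bosch-Calvo, Grandoni and Jabal Ameli [ICALP'23,
TheoretiCS'25] proved that 2VCSS has a polynomial-time $4/3$ approximation.
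Their algorithm repairs a minimum 2-edge-cover in several stages and needs a
long case analysis.

We give a short, self-contained proof of their theorem. After reproving their
reduction to almost 3-connected graphs, we grow a single chain of blocks and
bridges along the paths and cycles of a maximum 2-matching. Two operations
suffice, and both are applied at the end of the chain.
\end{abstract}

\section{Introduction}

A network that has to survive the failure of a node needs more links than a
spanning tree, and one would like to buy as few of them as possible. A graph is
\emph{2-vertex-connected} (2VC) if it has at least three nodes and deleting any
one of them leaves a connected graph. In the 2-Vertex-Connected Spanning
Subgraph problem (2VCSS) the input is a 2VC graph $G=(V,E)$, and the task is to
find a smallest $S\subseteq E$ such that $(V,S)$ is 2VC.

The problem generalizes Hamiltonicity and is APX-hard \cite{CL99}. Its
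approximation ratio was lowered to $5/3$ by Khuller and Vishkin \cite{KV94}, to
$3/2$ by Garg, Vempala and Singla \cite{GVS93} (see also \cite{CT00}), and to
$10/7$ by Heeger and Vygen \cite{HV17}.\footnote{An earlier claim of $4/3$
appears in \cite{VV00}. The appendix of \cite{HV17} shows that its approach
fails for 2VCSS.} Bosch-Calvo, Grandoni and Jabal Ameli then obtained the
following result.

\begin{theorem}[\cite{BGJ25}]\label{thm:main}
2VCSS can be approximated within a factor of $\frac43$ by a deterministic
polynomial-time algorithm.
\end{theorem}

We give a simpler proof of this theorem, outlined in
Section~\ref{sec:overview}. The proof in \cite{BGJ25} brings a minimum
2-edge-cover into a canonical form, removes most of its small components, makes
each remaining large component 2VC, removes the leftover 4-cycles, and finally
glues the components together. The bulk of that paper deals with the many ways
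in which the components and their trees of blocks can interact. We replace all
of these stages by one loop. Our partial solution is connected and its blocks
are arranged in a line, so we only ever inspect its last block and a few nodes
next to it.

\subsection{Related Work}

Ratios below $4/3$ are now known. Jabal Ameli, Kobayashi and Noguchi
\cite{JKN26} reach $\frac{21}{16}+\varepsilon$ by running a credit-based
argument in the framework of \cite{BGJ25} from a 2-edge-cover that avoids
certain short cycles. See \cite{NT26} for further progress on 2-matchings
without short cycles, motivated by this application. Our aim is simplicity, and
we do not improve the ratio. For the edge-connectivity version of the problem,
$4/3$ was achieved in \cite{SV14,HVV19} and first beaten in \cite{GGJ23}, and
the ratio is now below $5/4$ \cite{HLL25}.

Several of our ingredients are borrowed. The reduction of
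Section~\ref{sec:structured} is a streamlined form of the one in \cite{BGJ25},
which adapts \cite{GGJ23}. Its rule for 5-cycles is already in
\cite[Section~3]{HV17}, where a weaker form is attributed to Chong and Lam. Our
lower bound is the usual 2-edge-cover bound, written in terms of 2-matchings.
From \cite{BGJ25} we also take the use of credits, the matching of size three
across a cut, and the idea of threading a path through short cycles. Keeping a
line of blocks and merging at its end is the mechanism of Gabow's path-based
depth-first search \cite{G00}, and we reorder paths by P\'osa's rotations
\cite{P76}. Letting one component swallow the others also appears, for edge
connectivity, in \cite{GHL24}. Our contribution is the way such a search is
guided by a 2-matching and paid for (Sections~\ref{sec:credits}
and~\ref{sec:chain}).

\subsection{Preliminaries}

Loops and parallel edges are of no use in 2VCSS, so all graphs are simple. We
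write $n$ for the number of nodes of $G$, and $N(X)$ for the set of nodes outside
$X$ with a neighbor in $X$. Adjacency and degrees refer to $G$ unless stated
otherwise. A \emph{solution} is the edge set of a 2VC spanning subgraph, and we
identify it with that subgraph. The minimum size of a solution is $\opt(G)$. A
path may consist of a single node.

We use three classical facts, and nothing else from the literature (see
\cite{S03}).
\begin{itemize}\itemsep0pt
\item (Menger.) For any distinct nodes $u,v,x$ of a 2VC graph, some $u$-$v$ path
passes through $x$.
\item (K\H{o}nig.) In a bipartite graph, a largest matching and a smallest
vertex cover have the same size.
\item A largest \emph{2-matching}, that is, a set of edges with at most two at
each node, can be computed in deterministic polynomial time.
\end{itemize}

\section{Overview of Our Approach}\label{sec:overview}

We first reduce to graphs that are almost 3-connected
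(Section~\ref{sec:structured}). We then partition the nodes into cycles and $p$
paths, where $n+p\le\opt(G)$ (Section~\ref{sec:partition}). Finally we turn this
partition into a solution with at most $\frac43(n+p-1)$ edges
(Section~\ref{sec:credits}). Two lemmas needed in the last part are proved in
Section~\ref{sec:chain}.

\subsection{A Reduction to Structured Graphs}\label{sec:structured}

\begin{definition}[Structured graph]
A 2VC graph with $n\ge 9$ nodes is \emph{structured} if
\begin{itemize}\itemsep0pt
\item[(S1)] $|N(X)|\ge 3$ for every node set $X$ with $2\le |X|\le n-4$, and
\item[(S2)] no 5-cycle contains two nodes of degree $2$.
\end{itemize}
\end{definition}

The next two lemmas deal with violations of (S1) and of (S2), respectively.

\begin{lemma}\label{lem:cut}
Let the nodes of a graph $F$ be partitioned into non-empty sets $X$, $Y$ and a
pair $\{u,v\}$, with no edge between $X$ and $Y$. Then $F$ is 2VC if and only if
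every node of $X\cup Y$ lies on a $u$-$v$ path.
\end{lemma}
\begin{proof}
Necessity is Menger's theorem. For sufficiency, delete a node $w$. Every
remaining node of $X\cup Y$ still reaches $\{u,v\}\setminus\{w\}$ along one half
of its path. This settles the case $w\in\{u,v\}$. If, say, $w\in X$, then a
$u$-$v$ path through a node of $Y$ has all its inner nodes in $Y$, so $u$ and
$v$ remain connected as well.
\end{proof}

\begin{lemma}\label{lem:five}
Let $G$ be a 2VC graph with $n\ge9$ that satisfies (S1) but not (S2). One can
find in polynomial time an edge $e$ that some optimum solution avoids.
\end{lemma}
\begin{proof}
Take a 5-cycle with two nodes $a,b$ of degree $2$. They are not consecutive,
since otherwise $|N(\{a,b\})|=2$. So the cycle is $vaxyb$, and we choose $e=xy$.

The graph $G-v-e$ is connected. Otherwise it has exactly two components, one
containing $a,x$ and the other $b,y$. By symmetry the first has at least three
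nodes. Removing $x$ from it leaves a set $X$ with $2\le|X|\le n-4$ and
$N(X)\subseteq\{v,x\}$, against (S1).

Let $S$ be an optimum solution containing $e$. As $S-v$ and $G-v-e$ are
connected, there is an edge $f\neq e$ such that $S'-v$ is connected, where
$S'=S-e+f$. An $x$-$y$ path in $S'-v$ avoids $a$ and $b$, which have degree $1$
there. Also, $S'$ contains the path $xavby$, because every solution contains all
edges at $a$ and $b$. Hence no single node separates $x$ from $y$ in $S'$. Since
$S'+e\supseteq S$ is 2VC, so is $S'$, and $|S'|\le|S|$.
\end{proof}

Call a solution $S$ \emph{cheap} if $|S|\le\frac43(\opt(G)-1)$, or equivalently
\begin{equation}\label{eq:cheap}
|S|-4\le\tfrac43\,(\opt(G)-4).
\end{equation}

\begin{lemma}\label{lem:reduction}
If cheap solutions can be found in polynomial time for structured graphs, then
the same holds for all 2VC graphs with $n\ge4$.
\end{lemma}
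\begin{proof}
We recurse on graphs with fewer nodes, or with the same nodes and fewer edges.
For $n\le 8$ we find an optimum solution by enumeration. It is cheap because
$\opt(G)\ge n\ge4$. Now let $n\ge9$.

Suppose that (S1) fails. Then $V$ has a partition $X,Y,\{u,v\}$ with
$|X|,|Y|\ge2$ and no edge between $X$ and $Y$, which we find by examining the
components of $G-\{u,v\}$ for all pairs $u,v$. Let $G_X$ consist of the edges of
$G$ with an endpoint in $X$ and a path $uzv$ through a new node $z$. Define
$G_Y$ in the same way. Every solution for $G_X$ or $G_Y$ contains the two new
edges. A $u$-$v$ path through a node of $X$ uses only edges with an endpoint in
$X$, and likewise for $Y$. So Lemma~\ref{lem:cut} shows that $S\subseteq E$ is a
solution for $G$ if and only if its parts in $G_X$ and $G_Y$, each completed by
the two new edges, are solutions for these graphs. In particular $G_X$ and $G_Y$
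are 2VC, and
\[
(\opt(G_X)-4)+(\opt(G_Y)-4)\le\opt(G)-4 .
\]
We compute cheap solutions $S_X,S_Y$ recursively and let $S$ be their union
without the four new edges. Then $S$ is a solution with
$|S|-4=(|S_X|-4)+(|S_Y|-4)$, so it satisfies \eqref{eq:cheap}.

If (S1) holds and (S2) fails, we delete the edge given by Lemma~\ref{lem:five}
and recurse. This preserves 2-connectivity and the optimum. If both hold, $G$ is
structured.

A split writes $n-4$ as the sum of the positive integers $|V(G_X)|-4$ and
$|V(G_Y)|-4$. So there are fewer than $n$ splits overall. Each creates four
edges, and hence there are at most $|E|+4n$ deletions.
\end{proof}

\subsection{A Path-Cycle Partition}\label{sec:partition}

A \emph{path-cycle partition} of a graph is a collection of node-disjoint paths
and cycles that covers all its nodes.

\begin{lemma}\label{lem:partition}
Given a 2VC graph $G$, one can compute in polynomial time a path-cycle partition
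whose number $p$ of paths satisfies $n+p\le\opt(G)$.
\end{lemma}
\begin{proof}
Take the components of $(V,M)$ for a largest 2-matching $M$, so that $|M|=n-p$.
In an optimum solution $S$, mark $\deg_S(v)-2$ edges at each node $v$. At most
$2|S|-2n$ edges get marked, and the others form a 2-matching. Thus
$n-p\ge 2n-|S|$.
\end{proof}

\subsection{A Credit-Based Argument}\label{sec:credits}

Our main lemma is the following.

\begin{lemma}\label{lem:main}
Given a structured graph $G$ and a path-cycle partition of $G$ with $p$ paths,
one can compute in polynomial time a solution with at most $\frac43(n+p-1)$
edges.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=3$ the only solution is $G$ itself. By Lemmas~\ref{lem:partition}
and~\ref{lem:main} we can find cheap solutions for structured graphs, and by
Lemma~\ref{lem:reduction} for all 2VC graphs with $n\ge4$.
\end{proof}

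From now on $G$ is structured. Our partial solutions have the following shape.

\begin{definition}[Chain]
A \emph{chain} is a subgraph $H=B_1\cup\dots\cup B_t$ of $G$ in which each
\emph{link} $B_i$ is either a single edge (a \emph{bridge}) or a 2VC graph with
at least six nodes (a \emph{block}). We require that $B_1$ is a block, that
$B_i$ and $B_{i+1}$ share exactly one node $c_i$, and that non-consecutive links
are node-disjoint.

A node of $H$ is \emph{loose} if it lies in no block. The \emph{tail} is the
(possibly empty) set of loose nodes that come after the last block. A \emph{tip}
is a node of $B_t$ that lies in no other link.
\end{definition}

We will distribute integer credits, three of which buy one edge. For a set $T$
of nodes, let $\credit(T)$ be the number of credits that they hold. We call $T$
\emph{safe} if $\credit(T)\ge3$ and, in case $|T|=\credit(T)=5$, no three nodes
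of $T$ are pairwise non-adjacent. We also fix the non-decreasing function
\[
r(0)=0,\qquad r(1)=r(2)=2,\qquad r(3)=r(4)=3,\qquad r(k)=4\quad(k\ge5).
\]

\begin{definition}[Configuration]
A \emph{configuration} consists of a chain $H$, a path-cycle partition $\cP$ of
$G-V(H)$, and an assignment of credits such that:
\begin{itemize}\itemsep0pt
\item[(C1)] each block holds $3$ credits, and each loose node holds at least $1$;
\item[(C2)] each node covered by $\cP$ holds $1$ credit, and each path of $\cP$
with $k$ nodes holds an additional \emph{reserve} of $r(k)$ credits;
\item[(C3)] the tail is empty or safe.
\end{itemize}
Its cost is
\[
\cost=3\bigl(|E(H)|-|V(H)|+1\bigr)+(\text{total number of credits}).
\]
\end{definition}

Thus appending a path to the chain is free, while forming a new block takes six
credits: three for the edge that closes it, and three for the block to keep.

\begin{lemma}\label{lem:start}
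Given a path-cycle partition of $G$ with $p$ paths, one can compute in
polynomial time a configuration of cost at most $n+4p+2$.
\end{lemma}

\begin{lemma}\label{lem:step}
Given a configuration whose chain is not a single block spanning $G$, one can
compute in polynomial time a configuration of no larger cost whose chain has
more edges.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Apply Lemma~\ref{lem:start}, and then Lemma~\ref{lem:step} for as long as
possible. After at most $|E|$ rounds the chain is one spanning block. Its edge
set $S$ is a solution, and $3(|S|-n+1)+3\le n+4p+2$. This rearranges to
$|S|\le\frac43(n+p-1)$.
\end{proof}

\section{From a Path-Cycle Partition to a 2VC Spanning Subgraph}\label{sec:chain}

We begin with a lemma that lets us leave a short path through its last node.

\begin{lemma}[Rotation Lemma]\label{lem:rotation}
Let $P$ be a path in $G$ starting at $a$. Suppose that $P$ has at most five
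nodes, or that it has six nodes and no three nodes of $P-a$ are pairwise
non-adjacent. Then some path with node set $V(P)$ starts at $a$ and ends at a
node with a neighbor outside $V(P)$.
\end{lemma}
Such a path can be found by trying all orderings of $V(P)$.
\begin{proof}
Let $Z$ be the set of last nodes of the paths with node set $V(P)$ that start at
$a$. Suppose that no node of $Z$ has a neighbor outside $V(P)$. The last node of
$P$ has degree at least $2$, so it is adjacent to a node $v$ of $P$ other than
its predecessor. Adding this edge and deleting the edge from $v$ to its
successor shows that the successor is in $Z$ too. Thus $a\notin Z$ and
$2\le|Z|\le5\le n-4$. Since $N(Z)\subseteq V(P)\setminus Z$, property (S1) gives
\[
2\le|Z|\le|V(P)|-3 .
\]
This is impossible if $P$ has at most four nodes.

\case{(1) $P$ has five nodes.}
Then $|Z|=2$ and $N(Z)=V(P)\setminus Z$, which contains $a$. So $V(P)$ spans a
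cycle $av_1v_2v_3v_4$, and $Z=\{v_1,v_4\}$. An edge $v_4v_1$ would give the path
$av_1v_4v_3v_2$, and an edge $v_4v_2$ the path $av_1v_2v_4v_3$. Neither ends in
$Z$, so $v_4$ has degree $2$. By symmetry so does $v_1$, against (S2).

\case{(2) $P$ has six nodes.}
Then $|Z|\le3$. Case (1) proves the lemma for $P-a$, so there is a path
$av_1\dots v_5$ on $V(P)$ in which $v_5$ has a neighbor outside
$\{v_1,\dots,v_5\}$. That neighbor must be $a$. Hence $av_1\dots v_5$ is a cycle,
and $v_1,v_5\in Z$. By assumption two of $v_1,v_3,v_5$ are adjacent.

If $v_1v_5$ is an edge, the paths $av_1v_5v_4v_3v_2$ and $av_5v_1v_2v_3v_4$ put
$v_2$ and $v_4$ in $Z$, so $|Z|\ge4$. Otherwise, by symmetry, $v_3v_5$ is an
edge, and $av_1v_2v_3v_5v_4$ shows that $Z=\{v_1,v_4,v_5\}$. By (S1), the set
$\{v_4,v_5\}$ has at least three neighbors among $a,v_1,v_2,v_3$. So we can write
$\{v_4,v_5\}=\{s,s'\}$ with $s$ adjacent to $v_1$ or $v_2$. Then
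$av_1ss'v_3v_2$ or $av_1v_2ss'v_3$ is a path that ends outside $Z$, a
contradiction.
\end{proof}

\subsection{Creating the first block}

Nodes move from the partition to the chain in \emph{pieces}. Let $\cP$ be a
collection of disjoint paths and cycles with credits as in (C2), and let $x$ be
a node of $K\in\cP$. The \emph{piece at $x$} is the following path $Q$ starting
at $x$. If $K$ is a cycle, $Q$ is $K$ minus one edge at $x$. If $K$ is a path,
$Q$ runs along $K$ from $x$ to an end of $K$ that is farthest from $x$.

To \emph{take} the piece, we remove its nodes from $\cP$, and they keep their
credits. If $K$ is a path, what remains of it is empty or a shorter path. The
remainder keeps the reserve required by (C2), and the rest of the reserve of $K$
goes to $x$.

\begin{lemma}\label{lem:piece}
A piece $Q$ that has been taken holds at least $3$ credits. If it has $q\le5$
nodes and exactly $q$ credits, then $V(Q)$ spans a cycle. In particular $V(Q)$
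is safe.
\end{lemma}
\begin{proof}
This is clear if $K$ is a cycle. Let $K$ be a path with $q+\ell$ nodes, $q$ of
them in $Q$. Then $\ell<q$, and $Q$ holds $q+r(q+\ell)-r(\ell)$ credits. If
$\ell=0$, this is at least $q+2$. If $1\le\ell\le4$, then $q\ge2$, and it is at
least $q+r(\ell+2)-r(\ell)=q+1$. If $\ell\ge5$, then $q\ge6$. Safety follows
because a 5-cycle has no three pairwise non-adjacent nodes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
Assign credits to the given partition as in (C2), at most $n+4p$ in total. Take
the piece at an arbitrary node and call it $P$. Now repeat the following. Use
Lemma~\ref{lem:rotation} to reorder the subpath on the last
$\min\{5,|V(P)|\}$ nodes of $P$, so that the last node $z$ has a neighbor $x$
outside this subpath. If $x\notin V(P)$, take the piece at $x$ and append it to
$P$ through the edge $zx$. If $x\in V(P)$, stop. This happens within $n$ rounds.

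Then $H=P+zx$ is a cycle on at least six nodes, with the initial part of $P$
hanging from $x$. We regard $H$ as a chain whose only block is the cycle and
whose tail consists of the other nodes. The nodes of the cycle hold at least six
credits. We give three to the block and discard the rest, which makes up for the
term $3(|E(H)|-|V(H)|+1)=3$ in the cost. If the tail $T$ is non-empty, we give
two new credits to one of its nodes. Then $\credit(T)\ge|T|+2$, so $T$ is safe.
\end{proof}

\subsection{Growing the chain}

Let $z$ be a tip of the chain $H=B_1\cup\dots\cup B_t$, and let
$x\notin V(B_t)$ be a neighbor of $z$. We \emph{use} the edge $zx$ by performing
one of two operations, each of which increases $|E(H)|$.

\paragraph{Extending.}
If $x\notin V(H)$, take the piece $Q$ at $x$, and append $zx$ and the edges of
$Q$ to the chain as bridges. The nodes of $Q$ join the tail. The cost does not
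change, and (C1) and (C2) are preserved. We will only have to check (C3).

\paragraph{Closing.}
If $x\in V(H)$, let $i<t$ be the largest index with $x\in V(B_i)$, and replace
the links $B_i,\dots,B_t$ by
\[
B'=B_i\cup\dots\cup B_t+zx .
\]
The graph $B'$ is 2VC. Indeed, the only cut nodes of $B_i\cup\dots\cup B_t$ are
$c_i,\dots,c_{t-1}$, and deleting one of them leaves two components, one
containing $x$ and the other $z$. We say that the closing \emph{absorbs} the
blocks and loose nodes contained in $B'$. It is \emph{affordable} if these hold
at least six credits and $B'$ has at least six nodes; the second condition is
automatic when a block is absorbed. In an affordable closing we give three of
the absorbed credits to $B'$ and discard the rest, which pays for $zx$. The new
tail is empty, so we obtain a configuration of no larger cost.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
In each case we find an edge $zx$ such that closing is affordable if
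$x\in V(H)$, and extending leaves a safe tail if $x\notin V(H)$. Before using
it, we may reroute some bridges. This will never change the blocks, the loose
nodes, the credits or the number of edges.

\case{(1) $H$ is a single block.}
Since $H$ is not spanning, some edge leaves $V(H)$, and we extend along it. The
new tail is a piece, which is safe by Lemma~\ref{lem:piece}.

\case{(2) The tail $T$ is non-empty.}
Let $B$ be the last block, and let $b$ be the node of $B$ from which the tail
hangs. Any extension leaves a tail with at least $3+3$ credits, which is safe.
So only closings need attention.

\case{(2.1) $|T|\ge5$ and $\credit(T)\ge6$.}
Apply Lemma~\ref{lem:rotation} to the path on the last five nodes of $T$. After
rerouting, the tip $z$ has a neighbor $x$ outside these five nodes. If
$x\in V(H)$, then $B'$ contains at least six nodes, among them all of $T$ if
$|T|=5$, and the last six nodes of $T$ otherwise. Either way it absorbs at least
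six credits.

\case{(2.2) $|T|\le4$ or $|T|=\credit(T)=5$.}
This covers all other tails, because $\credit(T)\ge|T|$. As $T$ is safe,
Lemma~\ref{lem:rotation} applies to the path on $\{b\}\cup T$ starting at $b$.
After rerouting, the tip $z$ has a neighbor $x\notin\{b\}\cup T$. If
$x\in V(H)$, the closing absorbs both $B$ and $T$, hence at least $3+3$ credits.

\case{(3) $t\ge2$ and the last link $B=B_t$ is a block.}
Let $c=y_0=c_{t-1}$. Walk from $y_0$ along bridges towards $B_1$, and stop after
three steps or at the first node of a block other than $B$, whichever comes
first. Let $y_0,\dots,y_j$ be the nodes visited, where $0\le j\le3$, and put
$Y=\{y_1,\dots,y_j\}$. Let $A=B_{t-j-1}$ be the link that precedes the bridges
traversed. Either $A$ is a block, or $Y$ consists of three loose nodes.

Call a node \emph{far} if it is not in $V(B)\cup Y$. We will reroute only links
after $A$, and use an edge $zx$ with $x$ far. If $x\in V(H)$, then $x$ lies in no
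link after $A$, so $B'$ contains $A$, $Y$ and $B$. The closing then absorbs three
credits from $B$ and three from $A$ or $Y$, and is affordable. So this time only
extensions need attention.

There is a matching $M$ of size three between $V(B)$ and $V\setminus V(B)$.
Otherwise, by K\H{o}nig's theorem, a set $W$ of at most two nodes meets all edges
between these sets, and $X=V(B)\setminus W$ has $N(X)\subseteq W$. This
contradicts (S1), since $|X|\ge4$ and $B_1$ has at least five nodes outside $B$.

If $j\ge1$, we may assume that $cy_1\in M$. Indeed, if $M$ misses $y_1$, we put
$cy_1$ into $M$ in place of the edge at $c$, or of any edge if $M$ also misses
$c$. If $M$ matches $y_1$ to some $c'\ne c$, we replace the bridge $cy_1$ by
$c'y_1$ and rename $c'$ as $c$. The tips are now the nodes of $B-c$.

\case{(3.1) Some tip has a far neighbor.}
We use that edge. After an extension the tail is a piece, which is safe.

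\case{(3.2) No tip has a far neighbor.}
At least two edges of $M$ join tips to nodes of $Y$, and neither is incident to
$y_1$. Hence $j=3$ and $M=\{cy_1,\,z_2y_2,\,z_3y_3\}$ for some tips $z_2,z_3$.
The set
\[
X=(V(B)\setminus\{c\})\cup\{y_1,y_2\}
\]
is disjoint from $B_1$, so by (S1) there is a node $x\in N(X)$ other than $c$
and $y_3$. This node is far, and therefore it is adjacent to $y_1$ or $y_2$.
Write $\{y_1,y_2\}=\{y,y'\}$ with $y$ adjacent to $x$, and let $z'$ be the
partner of $y'$ in $M$. Replace the three bridges $y_3y_2$, $y_2y_1$, $y_1c$ by
$y_3z_3$, $z'y'$, $y'y$. Since $z'\ne z_3$, the result is a chain, with last
links
\[
A,\quad y_3z_3,\quad B,\quad z'y',\quad y'y
\]
and tip $y$. We use the edge $yx$.

If this is an extension by a piece $Q$, the new tail is $T=\{y',y\}\cup V(Q)$,
and $\credit(T)\ge5$. Suppose that $|T|=\credit(T)=5$. Then $Q$ has three nodes
and three credits, so $V(Q)$ spans a triangle by Lemma~\ref{lem:piece}. Thus $T$
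is covered by a triangle and the edge $y'y$, and it has no three pairwise
non-adjacent nodes. So $T$ is safe.

\smallskip
All of these steps take polynomial time, and the lemma follows.
\end{proof}

\end{document}
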